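\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ft}[1]{\widehat{#1}}

\begin{document}

\title[Two line segments and three frequencies]{Spectrality of two line segments is decided by three frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place a copy of the interval $[t,t+1]$ on each coordinate axis of the plane and let $\rho$ be arc-length on the two segments, scaled to have mass $1$. Kolountzakis and Wu proved that $L^2(\rho)$ has no orthonormal basis of exponentials when $-\frac12<t<0$ or when $t$ is irrational. We give a short elementary proof that treats all real $t$ at once. By Parseval's identity, any such basis has three frequencies whose first coordinates lie in a closed interval of length $1$. The orthogonality of these three alone forces $2t+1$ to be a nonzero integer. The periodicity theorem for tilings, on which the earlier proofs rest, is not needed.
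\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Spectral measures and the Fuglede Conjecture}
Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ for $\lambda,x\in\RR^d$. A \emph{spectrum} of a Borel probability measure $\nu$ on $\RR^d$ is a countable set $\Lambda\subseteq\RR^d$ for which the functions $e_\lambda$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\nu)$. A measure that has a spectrum is called \emph{spectral}. The basic example is Lebesgue measure on a unit interval, for which every translate of $\ZZ$ is a spectrum.

The subject goes back to Fuglede \cite{Fug}, who conjectured that normalized Lebesgue measure on a set is spectral exactly when the set tiles space by translations. This is false in general \cite{Tao,KM}, but it holds for convex bodies \cite{LM} and for unions of two intervals on the line \cite{Laba}. We are concerned with two intervals that lie on different lines.

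\subsection{The measure on two segments. Previous work.}
For $t\in\RR$ let $\mu$ be one half of Lebesgue measure on $[t,t+1]$, and let
$$
\rho=\mu\times\delta_0+\delta_0\times\mu .
$$
This is a probability measure on $\RR^2$, carried by one horizontal and one vertical unit segment.

Lev \cite{Lev} constructed frames of exponentials for measures of this kind. Lai, Liu and Prince \cite{LLP} found a spectrum for $t=0$ and asked for which $t$ a spectrum exists. Ai, Lu and Zhou \cite{ALZ} showed that for rational $t\ne-\frac12$ this happens exactly when $2t\in\ZZ$. Kolountzakis and Wu then proved the following.

\begin{othm}[{\cite[Theorems 1.1 and 1.3]{KW}}]\label{th:KW}
The measure $\rho$ is not spectral in either of the following cases:
\begin{enumerate}
\item $-\frac12<t<0$;
\item $t\notin\QQ$.
\end{enumerate}
\end{othm}

The remaining value $t=-\frac12$, the ``plus space'', was excluded by Lu \cite{Lu} and by Kolountzakis and Lai \cite{KL}. Lu also allowed the two unit segments to sit at different positions on their axes. Kolountzakis, Shi and Wu \cite{KSW} treated two arbitrary segments, describing all spectra in the non-parallel case, and Wu \cite{Wu} treated segments with weights.

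The harder part of Theorem \ref{th:KW} is (2), and its proofs in \cite{KW,Lu,KSW} have a common core. One shows that the first coordinates of a spectrum form a set with only finitely many different gaps. One then deduces that this set is periodic, from a theorem of Iosevich and Kolountzakis \cite{IK} on sets of finite complexity with a spectral gap. A further argument turns the periodicity into a condition on $t$.

\subsection{Main results}
Our purpose is to give a direct proof of the following statement. It contains both parts of Theorem \ref{th:KW}, as well as the non-spectral cases of \cite{ALZ} and the plus space.

\begin{theorem}\label{th:main}
Let $t\in\RR$. If $\rho$ is spectral then $2t+1$ is a nonzero integer. In particular, $\rho$ is not spectral if $-1<t<0$ or if $t\notin\QQ$.
\end{theorem}

The proof occupies Sections \ref{s:zeros}--\ref{s:counting}. It uses Parseval's identity and elementary properties of the function $\frac{\sin\pi x}{\pi x}$, and it does not divide into cases according to $t$.

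Two of its ingredients come from earlier work. The tiling identity \eqref{tiling} is \cite[Lemma 5.2]{KW}. Lemma \ref{l:two}, on two nearby frequencies, is essentially \cite[Lemma 4.1]{Lu}. Lu uses that lemma to exclude the plus space, and for the other cases he compares two nearby frequencies with an integer frequency supplied by periodicity. We prove both ingredients again, as each takes a few lines. The steps that we believe to be new are Lemmas \ref{l:three} and \ref{l:count}, which together replace the passage through finite complexity and periodicity.

Theorem \ref{th:main} is sharp, and in Section \ref{s:line} the same argument recovers the known description of the spectra \cite{LLP,ALZ,KSW}.

\begin{theorem}\label{th:spectra}
If $2t+1$ is a nonzero integer then $\rho$ is spectral. Its spectra containing the origin are exactly the sets
$$
\Lambda_\alpha=\{(s,-s):\ s\in\ZZ\cup(\ZZ+\alpha)\},
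$$
where $0<\alpha<1$ and $2(2t+1)\alpha$ is an odd integer.
\end{theorem}

\section{The zero set}\label{s:zeros}

From now on we write
$$
c=2t+1,\qquad S(x)=\frac{\sin\pi x}{\pi x}=\int_0^1\cos(\pi xy)\,dy .
$$
The function $S$ is real, even and continuous, and its zeros are the nonzero integers. The integral shows that it decreases strictly from $1$ to $0$ on $[0,1]$. We have
\begin{equation}\label{interval}
\int_t^{t+1}e^{-2\pi iux}\,dx=e^{-\pi icu}S(u),
\end{equation}
so $\int_\RR S^2=1$ by Plancherel's theorem, and
$$
\ft\rho(u,v)=\tfrac12\left(e^{-\pi icu}S(u)+e^{-\pi icv}S(v)\right).
$$
Hence the zero set $Z(\rho)$ of $\ft\rho$ consists of the points $(u,v)$ that satisfy
\begin{equation}\label{zero}
S(v)=-e^{\pi ic(v-u)}S(u).
\end{equation}
Note that $Z(\rho)=-Z(\rho)$. We call two points $\lambda,\lambda'\in\RR^2$ \emph{orthogonal} if $e_\lambda$ and $e_{\lambda'}$ are orthogonal in $L^2(\rho)$, that is, if $\lambda-\lambda'\in Z(\rho)$.

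We begin by locating the zeros that are close to the vertical axis.

\begin{lemma}\label{l:two}
Let $(u,v)\in Z(\rho)$ with $0\le u<1$.
\begin{enumerate}
\item[(a)] If $u\le\frac12$ then $|v|=u$.
\item[(b)] If $|v|=u$ then $v=-u$ and $2cu$ is an odd integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{zero} we have $|S(v)|=S(u)\ge S(\frac12)=\frac2\pi$. Since $\pi|v|\,|S(v)|\le1$, this gives $|v|\le\frac12$. As $S$ is positive and one-to-one on $[0,\frac12]$, it follows that $|v|=u$.

(b) Here $S(v)=S(u)\neq0$, so \eqref{zero} says that $c(v-u)$ is an odd integer. This excludes $v=u$, so $v=-u$.
\end{proof}

\section{Three orthogonal frequencies}\label{s:three}

The next lemma is the heart of the proof. It is about three exponentials only, and completeness plays no part in it.

\begin{lemma}\label{l:three}
Suppose that the points $\lambda,\lambda',\lambda''\in\RR^2$ are pairwise orthogonal and that their first coordinates satisfy
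$$
\lambda_1\le\lambda_1'\le\lambda_1''\le\lambda_1+1 .
$$
Then $c$ is a nonzero integer. Moreover, the three points are collinear and $\lambda''-\lambda=(1,-1)$.
\end{lemma}

\begin{proof}
One of the gaps $\lambda_1'-\lambda_1$ and $\lambda_1''-\lambda_1'$ is at most $\frac12$. Replacing the triple by $-\lambda'',-\lambda',-\lambda$ if necessary, we may assume that it is the first. After a translation the points are
$$
(0,0),\quad(u,v),\quad(w,z),\qquad\text{with } 0\le u\le w\le1,\quad u\le\tfrac12 .
$$
By Lemma \ref{l:two}, $v=-u$ and $2cu$ is odd. In particular $u>0$ and $c\ne0$.

The other two differences, $(w,z)$ and $(w-u,z+u)$, also satisfy \eqref{zero}. Put $\theta=e^{\pi ic(z-w)}$. Since $e^{2\pi icu}=-1$, the two equations read
\begin{equation}\label{pair}
S(z)=-\theta\,S(w),\qquad S(z+u)=\theta\,S(w-u).
\end{equation}
Multiplying the first by the complex conjugate of the second, we get
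$$
S(z)S(z+u)=-S(w)S(w-u)\le0 .
$$
So $S$ vanishes somewhere in $[z,z+u]$, and therefore $z+u$ is within distance $u$ of a nonzero integer. As $u\le\frac12$, this implies
$$
|\sin\pi(z+u)|\le\sin\pi u\qquad\text{and}\qquad|z+u|\ge1-u .
$$
We combine these bounds with \eqref{pair} and with the monotonicity of $S$ on $[0,1]$:
\begin{equation}\label{chain}
S(1-u)\le S(w-u)=|S(z+u)|\le\frac{\sin\pi u}{\pi|z+u|}\le\frac{\sin\pi u}{\pi(1-u)}=S(1-u).
\end{equation}
Equality must hold throughout. The first inequality then gives $w=1$, and the last gives $|z+u|=1-u$, because $\sin\pi u>0$.

We can now apply Lemma \ref{l:two}(b) to the zero $(1-u,z+u)$. It shows that $z=-1$, so the three points are $(0,0)$, $(u,-u)$ and $(1,-1)$, and that $2c(1-u)$ is odd. Hence
$$
2c=2cu+2c(1-u)
$$
is a sum of two odd integers, and $c\in\ZZ$.
\end{proof}

\section{Counting the points of a spectrum}\label{s:counting}

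It remains to find such a triple in every spectrum. For a spectrum $\Lambda$ of $\rho$ and $x\in\RR$ let
$$
N(x)=\#\{\lambda\in\Lambda:\ x\le\lambda_1\le x+1\}.
$$
We show that a weighted average of $N$ equals $2$. Since the intervals are closed, this forces $N$ to exceed $2$ somewhere.

\begin{lemma}\label{l:count}
If $\Lambda$ is a spectrum of $\rho$ then $N(x)\ge3$ for some $x\in\RR$.
\end{lemma}

\begin{proof}
Fix $s\in\RR$ and let $f\in L^2(\rho)$ be equal to $e^{2\pi isx}$ on the horizontal segment and to $0$ on the vertical one. (The segments share at most one point, which has measure $0$.) Then $\|f\|^2=\frac12$, and $|\langle f,e_\lambda\rangle|=\frac12|S(\lambda_1-s)|$ by \eqref{interval}. Parseval's identity becomes
\begin{equation}\label{tiling}
\sum_{\lambda\in\Lambda}S^2(\lambda_1-s)=2 .
\end{equation}
All terms are nonnegative, so we may integrate term by term over $0\le s\le1$ to obtain
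\begin{equation}\label{average}
2=\sum_{\lambda\in\Lambda}\int_{\lambda_1-1}^{\lambda_1}S^2(x)\,dx=\int_\RR N(x)S^2(x)\,dx .
\end{equation}

Suppose that $N\le2$ everywhere. Since $\int S^2=1$ and $S^2>0$ almost everywhere, \eqref{average} gives $N=2$ almost everywhere. Now take any $\lambda\in\Lambda$ and slide the interval $[\lambda_1,\lambda_1+1]$ to the right by $\varepsilon>0$. It loses $\lambda_1$. If $\varepsilon$ is small it gains nothing, because only finitely many first coordinates lie in a bounded set. So
$$
N(\lambda_1+\varepsilon)\le N(\lambda_1)-1\le1
$$
for all small $\varepsilon>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{l:count}, a spectrum of $\rho$ contains three points whose first coordinates lie in a closed interval of length $1$. These points are pairwise orthogonal, so $c=2t+1$ is a nonzero integer by Lemma \ref{l:three}.
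\end{proof}

\section{Line spectra}\label{s:line}

This section is not needed for Theorem \ref{th:main}. In it we prove Theorem \ref{th:spectra} and add two remarks.

\begin{proof}[Proof of Theorem \ref{th:spectra}]
Let $c$ be a nonzero integer, and let $0<\alpha<1$ with $2c\alpha$ odd; for instance, $\alpha=1/(2|c|)$. The function $\ft\rho(s,-s)=S(s)\cos\pi cs$ vanishes on $\ZZ\setminus\{0\}$ and on $\ZZ\pm\alpha$, so the points of $\Lambda_\alpha$ are pairwise orthogonal.

To check completeness, take $F\in L^2(\rho)$ and put $f(x)=F(x,0)$ and $g(x)=F(0,c-x)$ for $x\in[t,t+1]$. The map $x\mapsto c-x$ takes this interval onto itself, so
$$
2\langle F,e_{(s,-s)}\rangle=\int_t^{t+1}\left(f(x)+e^{2\pi ics}g(x)\right)e^{-2\pi isx}\,dx .
$$
The factor $e^{2\pi ics}$ equals $1$ on $\ZZ$ and $-1$ on $\ZZ+\alpha$, and both sets are spectra of the unit interval. If $F$ is orthogonal to all $e_\lambda$ with $\lambda\in\Lambda_\alpha$, then $f+g=0$ and $f-g=0$, so $F=0$. Thus $\Lambda_\alpha$ is a spectrum.

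Conversely, let $\Lambda$ be a spectrum with $0\in\Lambda$. By Lemma \ref{l:three}, at most two points of $\Lambda$ have their first coordinate in any given open interval of length $1$. Hence $N\le2$ outside a countable set, and \eqref{average} gives $N=2$ almost everywhere. Fix $\lambda\in\Lambda$. For all small $\varepsilon>0$, the value $N(\lambda_1+\varepsilon)$ is the number of points of $\Lambda$ with first coordinate in $(\lambda_1,\lambda_1+1]$, so there are exactly two such points. By Lemma \ref{l:three} they are $\lambda+(1,-1)$ and $\lambda+(\alpha,-\alpha)$ for some $\alpha\in(0,1)$, and $2c\alpha$ is odd by Lemma \ref{l:two}(b).

The same reasoning applies to the spectrum $-\Lambda$, so $\Lambda$ is invariant under translation by $\pm(1,-1)$. Taking $\lambda=0$ we conclude that $\Lambda=\Lambda_\alpha$.
\end{proof}

\begin{remark}
The argument also gives the necessity part of Lu's criterion \cite{Lu} for the segments $[t_1,t_1+1]\times\{0\}$ and $\{0\}\times[t_2,t_2+1]$. Put $c_j=2t_j+1$. Lemma \ref{l:count} is unchanged, and the phase in \eqref{zero} becomes $e^{\pi i(c_2v-c_1u)}$. Lemma \ref{l:two}(b) now says that $v=\sigma u$, with $\sigma=\pm1$ and $(c_1-\sigma c_2)u$ odd.

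Equations \eqref{pair} and \eqref{chain} hold with $z-v$ in place of $z+u$ and with $\theta=e^{\pi i(c_2z-c_1w)}$. They give $w=1$ and $z-v=\sigma'(1-u)$, with $\sigma'=\pm1$ and $(c_1-\sigma'c_2)(1-u)$ odd. By \eqref{pair} we have $S(z)=0$, so $|\sigma u+\sigma'(1-u)|=|z|\ge1$, which forces $\sigma'=\sigma$. Adding the two odd integers, we find that $c_1-\sigma c_2$ is even, and it is clearly nonzero. In other words, spectrality implies $t_1-t_2\in\ZZ\setminus\{0\}$ or $t_1+t_2\in\ZZ\setminus\{-1\}$.
\end{remark}

\begin{remark}
Kolountzakis and Wu obtain line spectra from a projection criterion \cite[Theorem 1.2]{KW}. We have not needed it, but we recall it with their argument, which is already short. Let $\nu$ be a Borel probability measure on $\RR^2$ and let $\xi$ be a unit vector. Suppose that $p(x)=\xi\cdot x$ is one-to-one on a Borel set $E$ of full measure. Then $\Gamma\xi$ is a spectrum of $\nu$ if and only if $\Gamma\subseteq\RR$ is a spectrum of the image measure $p_*\nu$.

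Indeed, $g\mapsto g\circ p$ is an isometry from $L^2(p_*\nu)$ into $L^2(\nu)$ that sends $e_\gamma$ to $e_{\gamma\xi}$. It is onto, because it sends $\mathbf 1_{p(K)}$ to $\mathbf 1_K$ for every compact $K\subseteq E$, and these functions span a dense subspace of $L^2(\nu)$.
\end{remark}

\end{document}
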